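\documentclass[11pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\title{Associativity of the Intersection of Positive Closed Currents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32U40, 32U05, 32C30}
\keywords{tangent current, Dinh-Sibony product, superpotential, associativity}

\begin{document}

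\begin{abstract}
Ahn proved that an integrability condition, Condition (I), guarantees the existence of the Dinh-Sibony product of positive closed currents. We strengthen this theorem on K\"ahler manifolds, for currents whose supports meet in a compact set. It suffices that Condition (I) hold at each step of one iterated product, and the Dinh-Sibony product then equals that iterated product. The bidegrees are arbitrary and no regularity is assumed. On projective spaces, Condition (I) is equivalent to wedgeability in the sense of superpotentials, and the two products agree. Three counterexamples show that each hypothesis is needed. In particular, associativity fails on a ball in $\C^4$.
\end{abstract}
\maketitle

\section{Introduction}

Demailly asked in \cite{DemG} for an intersection theory of positive closed currents of arbitrary bidegree. Such a theory should say when a product exists, and also when products can be multiplied again according to the usual rules.\medskip

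For currents of bidegree $(1,1)$, local potentials are available, and these questions were studied by Bedford-Taylor, Demailly and Forn{\ae}ss-Sibony (\cite{BT}, \cite{Dem}, \cite{FS}).\medskip

In higher bidegree there are two theories, both due to Dinh and Sibony. Superpotentials give an associative calculus on $\P^n$ (\cite{DS09}), and on compact K\"ahler manifolds when they are continuous (\cite{DS10}). Tangent currents (\cite{DS18}) give a product of $k$ currents at once, the Dinh-Sibony product. It is defined when the tensor product has a unique tangent current along the diagonal and this current has minimal $h$-dimension. It was compared with classical products in \cite{KV}, \cite{HKV}, and with continuous superpotentials in \cite{Vu16}, \cite{DNV}. Sufficient conditions for its existence were found by Nguyen and Nguyen-Truong (\cite{Ng}, \cite{NT}) and by Ahn (\cite{Ahn25}).\medskip

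We recall Ahn's theorem. Let $S_i$ be a positive closed $(s_i,s_i)$-current on a domain $D\subset\C^n$ for $i=1,\ldots,k$, with $s:=s_1+\cdots+s_k\le n$. On $D^k$, put $T=S_1\otimes\cdots\otimes S_k$ and $u=\frac12\log\sum_{i<k}|x_i-x_k|^2$, and let $\Delta$ be the diagonal. Condition (I) (\cite[Section 4]{Ahn25}) requires $u$ to be locally integrable for the measures
\[
T\wedge(dd^cu)^j\wedge(dd^c|x_k|^2)^{kn-s-j},\qquad j=0,\ldots,(k-1)n-1,
\]
which are defined one after another by regularizing $u$. On a manifold it is imposed in charts. By \cite[Theorem 1.1]{Ahn25}, the Dinh-Sibony product then exists and is the current given by King's residue formula
\begin{equation}\label{eq:king}
\langle (S_1\wedge\cdots\wedge S_k)_K,\varphi\rangle=\int_{D^k\setminus\Delta}u\,T\wedge(dd^cu)^{(k-1)n-1}\wedge dd^c\Phi,
\end{equation}
where $\Phi$ is a test form equal to $\varphi(x_k)$ near $\Delta$. This theorem does not relate the $k$-fold product to products taken a few factors at a time. That problem and the comparison with superpotentials are both left open in \cite[Sections 4 and 7]{Ahn25}. Our purpose is to settle the first, and to settle the second on $\P^n$.\medskip

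A \emph{bracketing} of $S_1,\ldots,S_k$ is a finite sequence of steps that ends with a single current. Each step replaces two or more members of the list, chosen in any order, by their product. The bracketing is \emph{integrable} if the currents multiplied at each step satisfy Condition (I). The main result is the following.

\begin{theorem}\label{thm:main}
Let $X$ be a K\"ahler manifold of dimension $n$. Let $S_i$ be a positive closed $(s_i,s_i)$-current on $X$ for $i=1,\ldots,k$, with $s_1+\cdots+s_k\le n$. Assume that $\bigcap_i\supp S_i$ is compact and that one bracketing of $S_1,\ldots,S_k$ is integrable. Then $S_1,\ldots,S_k$ satisfy Condition {\rm (I)}, and $S_1\otimes\cdots\otimes S_k$ has a unique tangent current along the diagonal, of minimal $h$-dimension. Its shadow is given by \eqref{eq:king} in every chart, and it equals the result of every integrable bracketing.
\end{theorem}

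The assumptions on $X$ and on the supports are those of the density theory in \cite{DS18}. The bracketing with a single step gives back Ahn's theorem in this setting. The gain is that Condition (I) can be verified two currents at a time, and that the product is associative.\medskip

The closest earlier result is \cite[Theorem 1.3]{Ahn26}. It proves associativity for three currents on a compact K\"ahler manifold, when $S_1$ has continuous superpotentials and $S_2,S_3$ satisfy Condition (I). Theorem \ref{thm:main} needs no continuity. It also yields an existence theorem of Bedford-Taylor type in every bidegree, whose second part is that result with ``bounded'' in place of ``continuous''.

\begin{corollary}\label{cor:bounded}
Consider positive closed currents on a compact K\"ahler manifold of dimension $n$, whose bidegrees add up to at most $(n,n)$.
\begin{enumerate}
\item If $S_1$ has bounded superpotentials, then $S_1,S_2$ satisfy Condition {\rm (I)} for every $S_2$.
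\item If in addition $S_2,S_3$ satisfy Condition {\rm (I)}, then $(S_1\wedge S_2)\wedge S_3$ and $S_1\wedge(S_2\wedge S_3)$ are integrable, and both equal $(S_1\wedge S_2\wedge S_3)_K$.
\item If all but at most one of $S_1,\ldots,S_k$ have bounded superpotentials, then every bracketing is integrable and gives $(S_1\wedge\cdots\wedge S_k)_K$.
\end{enumerate}
\end{corollary}

In general Condition (I) does not make every bracketing integrable: take $S_1=S_2$ to be a hypersurface and $S_3$ a disjoint hypersurface. On projective spaces it does.

\begin{theorem}\label{thm:proj}
Let $S_i$ be a positive closed $(s_i,s_i)$-current of mass one on $\P^n$ for $i=1,\ldots,k$, with $s_i\ge1$ and $s_1+\cdots+s_k\le n$. The following are equivalent:
\begin{enumerate}
\item $S_1,\ldots,S_k$ satisfy Condition {\rm (I)};
\item some bracketing is integrable;
\item every bracketing is integrable;
\item $S_1,\ldots,S_k$ are wedgeable in the sense of superpotentials.
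\end{enumerate}
In this case the product of \cite{DS09} equals the Dinh-Sibony product.
\end{theorem}

Thus the product of \cite{DS09} is always given by the local formula \eqref{eq:king}.\medskip

One might hope for Theorem \ref{thm:main} on every complex manifold, as with Ahn's theorem. One might also hope that Condition (I) for the whole family suffices whenever the iterated products exist. Both statements are false.

\begin{theorem}\label{thm:examples}
In each case below there are positive closed currents $S_1,S_2,S_3$ on $X$ with the stated properties, where $S_1$ and $S_3$ are smooth hypersurfaces.
\begin{enumerate}
\item $X$ is a ball in $\C^4$. The triple satisfies Condition {\rm (I)}, and $(S_1\wedge S_2)\wedge S_3$ and $S_1\wedge(S_2\wedge S_3)$ are integrable, but they give different currents.
\item $X$ is a compact complex manifold of dimension $7$. The same two bracketings are integrable and give different currents.
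\item $X$ is a K\"ahler fourfold and the supports meet in a compact set. The triple satisfies Condition {\rm (I)} and both Dinh-Sibony products in $(S_1\wedge S_2)\wedge S_3$ exist, but the result is not $(S_1\wedge S_2\wedge S_3)_K$.
\end{enumerate}
\end{theorem}

We describe the idea for three currents. Consider $T=S_1\otimes S_2\otimes S_3$ and the submanifolds $\Delta\subset W=\{x_1=x_2\}$. The triple product dilates all directions normal to $\Delta$ at the same rate. The iterated product first dilates those normal to $W$. On a K\"ahler manifold, the discrepancy is bounded by the difference of two values of an energy that is monotone in both rates. So it disappears if the energy is bounded. The hypothesis controls only the part carried by $W$ of the relevant Monge-Amp\`ere current. The remaining part has one singular factor fewer, and this allows an induction.\medskip

Section \ref{sec:K} puts Condition (I) in an intrinsic form. Section \ref{sec:energy} contains the energy argument, and Section \ref{sec:intersection} proves Theorem \ref{thm:main} and Corollary \ref{cor:bounded}. Sections \ref{sec:proj} and \ref{sec:examples} prove Theorems \ref{thm:proj} and \ref{thm:examples}.\medskip

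Several tools are borrowed. Our energy is the usual Monge-Amp\`ere energy (see \cite{BEGZ}), taken relative to a current as in \cite{Vu21}. We use its monotonicity in the spirit of the Hartogs convergence of \cite{DS09}. The use of the blow-up follows \cite{Vu16} and \cite{DNV}. Joins and Levine's form are classical tools for Green forms (\cite{Lev}, \cite{BGS}).\medskip

\noindent{\bf Notations.} We put $dd^c=\frac i\pi\partial\bar\partial$. Positive means strongly positive. A current has dimension $d$ if it has bidimension $(d,d)$, and $\|R\|$ is its mass. A function is \emph{integrable for} $R$ if it is locally integrable for the trace measure of $R$. Currents on a submanifold are identified with their direct images. Fix a smooth convex increasing function $\chi\ge0$ with $\chi(x)=x$ for $x\ge1$ and $\chi(x)=c_0+c_1e^{2x}$ for $x\le0$, where $c_0,c_1>0$. For $t\le-1$, put
\[
u_t:=\chi(u-t)+t .
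\]
Then $u_t$ decreases to $u$ as $t\to-\infty$, equals $u$ on $\{u\ge t+1\}$, and satisfies $0\le u_t-\max(u,t)\le1$. It is smooth if $e^{2u}$ is smooth, and $\omega$-psh if $u$ is. All limits in $t$ are taken as $t\to-\infty$.

\section{Tangent Currents and Integrability Conditions}\label{sec:K}

Let $V$ be a closed submanifold of codimension $c\ge1$ in a complex manifold $Y$. Let $T$ be a positive closed current of dimension $d\ge c$ on $Y$.\medskip

Suppose that $\theta=\omega_0+dd^cu\ge0$, where $\omega_0$ is a smooth closed semipositive form. If $u$ is integrable for a positive closed current $R$, then $\theta\wedge R:=\omega_0\wedge R+dd^c(uR)$ is positive and closed. We say that $\theta^j\wedge T$ \emph{is defined} if this operation can be applied $j$ times to $T$.

\subsection{Flat charts}
A \emph{flat chart} is a chart $(z,w)$ in which $V=\{w=0\}$. In such a chart we put
\[
u=\log|w|,\qquad \alpha=dd^cu,\qquad\beta=dd^c|w|^2,\qquad\omega_z=dd^c|z|^2 .
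\]
Off $V$ we have $\alpha^c=0$. Tangent currents are the limits of the \emph{dilations} of $T$ by $(z,w)\mapsto(z,\lambda w)$ as $\lambda\to\infty$. They do not depend on the chart (\cite[Proposition 2.5]{KV}).\medskip

Let $\tilde u_t$ be a smooth psh regularization of $\max(u,t)$ that is constant near $V$ and decreases to $u$. Condition (K$-\max$) of \cite[Section 3]{Ahn25} says that, for $0\le j<c$, the measures $T\wedge dd^c\tilde u_t\wedge\alpha^{j-1}\wedge\omega_z^{d-j}$ converge to a measure for which $u$ is locally integrable. For $j=0$ the measure is $T\wedge\omega_z^d$. Condition (I) is this condition for $S_1\otimes\cdots\otimes S_k$ along $\Delta$.\medskip

The last assertion below is Ahn's theorem. We include a short proof.

\begin{proposition}\label{prop:flat}
In a flat chart, the following are equivalent:
\begin{enumerate}
\item $T$ satisfies Condition {\rm (K$-\max$)};
\item $(dd^cu)^c\wedge T$ is defined;
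\item for $0\le j<c$ and every compact set $K$, we have $\int_{K\setminus V}|u|\,T\wedge\alpha^j\wedge\omega_z^{d-j}<\infty$ and
\[
\mu_j(K,r):=r^{-2j}\int_{K\cap\{|w|<r\}}T\wedge\beta^j\wedge\omega_z^{d-j}\to0\quad\text{as }r\to0.
\]
\end{enumerate}
In this case $T_V:=(dd^cu)^c\wedge T$ is a current on $V$, and the dilations of $T$ converge to its pull-back by $(z,w)\mapsto z$.
\end{proposition}

\begin{proof}
Write $R_j=(dd^cu)^j\wedge T$ and argue by induction on $j$. If $R_j$ is defined, then $R_0,\ldots,R_{j-1}$ have no mass on $V$. For $j\ge1$ we have $T\wedge dd^c\tilde u_t\wedge\alpha^{j-1}=dd^c\tilde u_t\wedge R_{j-1}\to R_j$. So the $j$-th condition in (1) says that $u$ is locally integrable for $R_j\wedge\omega_z^{d-j}$.

We claim that $u$ is then integrable for $R_j$. By the Skoda-El Mir theorem and the support theorem (\cite[Section III.2]{Dem}), $\one_VR_j$ is a closed current on $V$. Hence $\beta\wedge\one_VR_j=0$. Off $V$, put $\Theta=\omega_z+\alpha+du\wedge d^cu$. Near $V$ we have
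\[
\beta\lesssim|w|^2\Theta,\qquad |w|^{1/d}\Theta\lesssim\omega_z+dd^c|w|^{1/d}.
\]
Since $|w|^{1/d}$ is continuous and psh, $|w|\,T\wedge\Theta^d$ has locally finite mass. It dominates $|u|R_j\wedge\beta\wedge(\omega_z+\beta)^{d-j-1}$. This proves the claim and the equivalence of (1) and (2).\medskip

Suppose that $R_j$ is defined, with $1\le j\le c$. Put $g_j(x)=\int_x^\infty(1-\chi'(y)^j)\,dy$, so that $0\le g_j(x)\le(1-x)_+$. The function $G_j(x)=x+g_j(x)$ has derivative $\chi'^j$. Hence $G_j(u-t)$ is smooth, and $dd^cG_j(u-t)\wedge\alpha^{j-1}=(dd^cu_t)^j$ off $V$. As $T$ and $R_{j-1}$ have no mass on $V$, we get
\begin{equation}\label{eq:kernel}
(dd^cu_t)^j\wedge T-R_j=dd^c\big(g_j(u-t)R_{j-1}\big)\longrightarrow0 .
\end{equation}
The left side vanishes on $\{u>t+1\}$. So $\one_{\{u\le t+1\}}(dd^cu_t)^j\wedge T\to\one_VR_j$. We have $dd^cu_t\lesssim e^{-2t}\beta$ on $\{u\le t+1\}$, and $dd^cu_t=c_1e^{-2t}\beta$ on $\{u\le t\}$. Therefore $\mu_j$ is bounded, and it tends to $0$ for all $K$ exactly when $R_j\wedge\omega_z^{d-j}$ has no mass on $V$. The latter is also clear for $j=0$. This gives the equivalence of (2) and (3).\medskip

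Assume these conditions. The current $R_c$ is supported on $V$. The local masses of the dilations are controlled by $\mu_0,\ldots,\mu_c$, so they are bounded. Every limit $T_\infty$ satisfies $T_\infty\wedge\omega_z^{d-c+1}=0$, that is, it has minimal $h$-dimension. By positivity, $T_\infty$ then involves no $dw$ or $d\bar w$. By closedness, it is the pull-back of a current on $V$ (cf.\ \cite[Lemma 3.4]{DS18}). The form $(dd^c\chi(u))^c$ has compact support and integral one in $w$. Testing against it and using \eqref{eq:kernel} shows that this current is $R_c$.
\end{proof}

We call these equivalent properties \emph{Condition} (K) \emph{along} $V$, and we call $T_V$ the \emph{slice}. The identity $T_V=dd^c(uR_{c-1})$ is formula \eqref{eq:king}.

\subsection{Weights}
A \emph{weight} for $V$ is a function $u=\frac12\log\rho$ of the following kind. The function $\rho$ is smooth, and positive off $V$. Near each point of $V$ it is a finite sum $\sum h_\nu|f_\nu|^2$, where the $h_\nu\ge0$ are smooth without common zero, and each $f_\nu$ is a holomorphic map whose components generate the ideal of $V$. Weights exist by a partition of unity. They restrict to weights on submanifolds that contain $V$ or are transversal to $V$.\medskip

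Let $\pi:\widehat Y\to Y$ be the blow-up along $V$, and let $\sigma$ be a local equation of the exceptional divisor $\widehat V$. Then $u\circ\pi-\log|\sigma|$ is smooth, and its $dd^c$ is a Fubini-Study form on each fibre of $\widehat V\to V$. Hence, over a relatively compact set, $u$ is $\omega$-psh for a large multiple $\omega$ of a given K\"ahler form.

Let $\theta=\omega_0+dd^cu\ge0$, and let $\omega$ be any Hermitian form on $Y$. Then $\widehat\theta=\pi^*\theta-[\widehat V]$ is smooth and $\widehat\omega=\widehat\theta+\pi^*\omega$ is positive definite. Any two Hermitian forms on $\widehat Y$ are locally comparable. So off $V$, with locally uniform constants in a flat chart,
\begin{equation}\label{eq:compare}
\theta+\omega\asymp\alpha+\omega,\qquad(\theta+\omega)^c\lesssim\omega\wedge(\theta+\omega)^{c-1}.
\end{equation}

\begin{proposition}\label{prop:weight}
The current $\theta^c\wedge T$ is defined if and only if $T$ satisfies Condition {\rm (K)} along $V$, and then $\one_V\theta^c\wedge T=T_V$. In particular, Condition {\rm (K)} and the slice do not depend on the chart.
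\end{proposition}

\begin{proof}
We give a criterion that does not involve $u$ or $\omega_0$. Suppose that $\theta^c\wedge T$ is defined. Then $T$ has no mass on $V$. By \eqref{eq:compare} we have $\widehat\omega^d\lesssim\widehat\omega^{c-1}\wedge\pi^*\omega^{d-c+1}$. So the strict transform $\widehat T$ has locally finite mass, and $\log|\sigma|$ is integrable for it.

Assume now only these properties of $T$ and $\widehat T$. Then $\widehat T$ is closed, and $Z=[\widehat V]\wedge\widehat T$ is defined. The currents $R'_j=\pi_*(\widehat\theta^j\wedge\widehat T)$ have no mass on $V$, the function $u$ is integrable for them, and
\[
\theta\wedge R'_{j-1}=R'_j+\pi_*(Z\wedge\widehat\theta^{j-1}).
\]
Thus $\theta^c\wedge T$ is defined exactly when $\pi_*(Z\wedge\widehat\theta^{j-1})=0$ for $1\le j<c$. By positivity, this means that $Z\wedge\pi^*\omega^{d-c+1}=0$. This is the desired criterion.

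When it holds, $\one_V\theta^c\wedge T=\pi_*(Z\wedge\widehat\theta^{c-1})$. Moreover $\pi_*(Z\wedge\Xi)=0$ for every smooth $(c-2,c-2)$-form $\Xi$. Two choices of $\widehat\theta$ differ by a closed form pulled back from $Y$ plus the $dd^c$ of a smooth function. So they give the same $\pi_*(Z\wedge\widehat\theta^{c-1})$. It remains to take $\theta=dd^c\log|w|$ in a flat chart.
\end{proof}

\begin{lemma}\label{lem:functorial}
\begin{enumerate}
\item Let $S$ be positive and closed on $Y'$. If $T$ satisfies {\rm (K)} along $V$, then $T\otimes S$ satisfies {\rm (K)} along $V\times Y'$, with slice $T_V\otimes S$. The converse holds if $S\ne0$.
\item Let $p:\widetilde Y\to Y$ be a submersion that maps a submanifold $\widetilde V$ isomorphically onto $V$. Then $p^*T$ satisfies {\rm (K)} along $\widetilde V$ if and only if $T$ satisfies {\rm (K)} along $V$, and the slices agree.
\item Let $H_1,\ldots,H_l\subset Y$ be transversal smooth hypersurfaces with intersection $V$. Then $T,[H_1],\ldots,[H_l]$ satisfy Condition {\rm (I)} if and only if $T$ satisfies {\rm (K)} along $V$. Their product is $T_V$.
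\end{enumerate}
\end{lemma}

\begin{proof}
(1) The successive products are $((dd^cu)^j\wedge T)\otimes S$.\medskip

(2) The statement is local. By induction we may take $\widetilde Y=Y\times\C_\tau$ and $\widetilde V=V\times\{0\}$. We use Proposition \ref{prop:flat}(3). Only terms containing $d\tau\wedge d\bar\tau$ contribute to integrals against $p^*T$. So the quantities for $p^*T$ vanish when $j=0$. For $1\le j\le c$, the mass $\mu_j(r)$ of $p^*T$ lies between constant multiples of $\mu_{j-1}(r/2)$ and $\mu_{j-1}(r)$ of $T$.

Let $\tilde u=\frac12\log(|w|^2+|\tau|^2)$. Write it as $\log|\tau|+\kappa(u-\log|\tau|)$, with $\kappa(x)=\frac12\log(1+e^{2x})$. The part of $(dd^c\tilde u)^j$ containing $d\tau\wedge d\bar\tau$ vanishes on $\{w=0,\tau\ne0\}$. For $w\ne0$ it is
\[
\alpha^{j-1}\wedge(\kappa'^j)'(u-\log|\tau|)\,d\log|\tau|\wedge d^c\log|\tau| .
\]
The last factor is a probability measure in $\tau$ that gives mass $1-2^{-j}$ to $\{|\tau|\le|w|\}$. Near $\widetilde V$ we have $|\tilde u|\le|u|$, and $|\tilde u|\ge|u|-1$ if $|\tau|\le|w|$. So the integrability conditions correspond as well. The slices agree because $p^*$ commutes with dilations.\medskip

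(3) The tensor product is carried by $Y'=Y\times H_1\times\cdots\times H_l$, which is transversal to the diagonal. By Proposition \ref{prop:weight}, we may test (K) inside $Y'$. Now apply (2) to the projection $Y'\to Y$.
\end{proof}

We will also use a variant of (3). Let $H=\{w=0\}$ be a hypersurface. On $Y^2$, use $(z,w')$ as coordinates along the diagonal and $(z'-z,w-w')$ as normal coordinates. The dilations of $T\otimes[H]$ are then the products of the dilations of $T$ with a linear space. Hence, if the dilations of $T$ converge to the pull-back of a current on $H$, that current is the Dinh-Sibony product of $T$ and $[H]$.

\section{Energy and Successive Slices}\label{sec:energy}

Let $(Y,\omega)$ be a K\"ahler manifold, and put $\theta_\phi=\omega+dd^c\phi$. Fix a relatively compact open set $O$, with $O=Y$ if $Y$ is compact. Integrals in this section are over $O$.

Let $R$ be positive and closed of dimension $e$ near $\overline O$. Let $\phi$ be smooth and $\omega$-psh, with $O\cap\supp\phi\cap\supp R$ compact. For $0\le j\le e+1$, define
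\[
\Ec_j(R,\phi)=\sum_{i=0}^{j-1}\int(-\phi)\,\theta_\phi^i\wedge R\wedge\omega^{e-i}.
\]
By Stokes' formula, the derivative of $\Ec_j(R,\cdot)$ in the direction $\dot\phi$ is $-j\int\dot\phi\,\theta_\phi^{j-1}\wedge R\wedge\omega^{e-j+1}$. Hence
\begin{equation}\label{eq:monotone}
\Ec_j(R,\phi)-\Ec_j(R,\phi')=\sum_{i=0}^{j-1}\int(\phi'-\phi)\,\theta_\phi^i\wedge\theta_{\phi'}^{j-1-i}\wedge R\wedge\omega^{e-j+1}.
\end{equation}
The form $-\phi\sum_{i<j}\theta_\phi^i\wedge\omega^{j-1-i}$ has $dd^c$ equal to $\omega^j-\theta_\phi^j$. So for $j\le e$, and for an $\omega$-psh function $\psi$ with $\int|\psi|R\wedge\omega^e<\infty$, we have
\begin{equation}\label{eq:Psi}
\begin{aligned}
\Psi_j(\psi,\phi):={}&\Ec_j(R,\phi)+\int(-\psi)\,\theta_\phi^j\wedge R\wedge\omega^{e-j}\\
={}&\int(-\psi)\,R\wedge\omega^e+\Ec_j(\theta_\psi\wedge R,\phi).
\end{aligned}
\end{equation}
The first line shows that $\Psi_j$ is decreasing in $\psi$ and that $\Psi_j(\phi,\phi)=\Ec_{j+1}(R,\phi)$. The second line and \eqref{eq:monotone} show that it is decreasing in $\phi$.\medskip

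Now fix an $\omega$-psh weight $v\le0$ for $V$, with $O\cap\supp v\cap\supp R$ compact. Put
\[
\Ec_j(R)=\lim\Ec_j(R,v_t)\in[0,\infty].
\]
This limit is increasing. It is additive and increasing in $R$, and $\Ec_j(\omega\wedge R)=\Ec_j(R)$ for $j\le e$.

\begin{lemma}\label{lem:energy}
Let $\psi\le0$ be an $\omega$-psh weight for some submanifold, and let $j\le e$. Then
\[
\lim\Psi_j(\psi_t,v_t)=\int|\psi|\,R\wedge\omega^e+\Ec_j(\theta_\psi\wedge R),
\]
where the right side is infinite if its first term is. If the first term is finite, $\Psi_j(\psi,v_t)$ has the same limit. Moreover:
\begin{enumerate}
\item $\Ec_{j+1}(R)$ is finite if and only if $v$ is integrable on $O$ for $\theta_v^i\wedge R$, successively for $i=0,\ldots,j$. In that case $\Ec_{j+1}(R)=\sum_{i\le j}\int|v|\,\theta_v^i\wedge R\wedge\omega^{e-i}$.
\item If $\psi\le v$, then $\Ec_{j+1}(R)\le\int|\psi|\,R\wedge\omega^e+\Ec_j(\theta_\psi\wedge R)$.
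\end{enumerate}
\end{lemma}

\begin{proof}
The number $\Psi_j(\psi_{t'},v_t)$ increases when $t'$ or $t$ decreases. So its limit along $t'=t$ can be computed by letting $t'\to-\infty$ first. If $\int|\psi|R\wedge\omega^e$ is finite, this first limit is $\Psi_j(\psi,v_t)$, by monotone convergence. Otherwise it is infinite, by the second line of \eqref{eq:Psi}. This proves the first two assertions. For (1), take $\psi=v$ and use induction on $j$. For (2), note that $\Ec_{j+1}(R,v_t)=\Psi_j(v_t,v_t)\le\Psi_j(\psi_t,v_t)$.
\end{proof}

The following theorem is the core of the paper.

\begin{theorem}\label{thm:transitive}
Let $V\subset W$ be closed submanifolds of a K\"ahler manifold $Y$. Let $T$ be a positive closed current of dimension $d\ge\operatorname{codim}V$ such that $V\cap\supp T$ is compact. Suppose that $T$ satisfies {\rm (K)} along $W$, and that $T_W$ satisfies {\rm (K)} along $V$ in $W$. Then $T$ satisfies {\rm (K)} along $V$, and $T_V=(T_W)_V$.
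\end{theorem}

\begin{proof}
Let $a\ge1$ and $c=a+b>a$ be the codimensions of $W$ and $V$. Choose $O\supset V\cap\supp T$. There is nothing to prove outside $O$. Choose a weight $v\le0$ for $V$ that vanishes near $\partial O\cap\supp T$. Choose a weight $u$ for $W$, and subtract a constant so that $u\le v$ near $\overline O$. Multiply $\omega$ by a constant so that $\theta_u\ge\omega/2$ and $\theta_v\ge\omega/2$ there. Put $R_i=\theta_u^i\wedge T$ for $0\le i\le a$. Below, $C$ denotes finite constants.\medskip

\noindent\emph{Step 1: the energy is finite.} By Proposition \ref{prop:weight} and \eqref{eq:compare},
\[
R_a\le T_W+C\,\omega\wedge R_{a-1}\qquad\text{on }O.
\]
Since $v|_W$ is a weight for $V$ in $W$, the hypothesis and Lemma \ref{lem:energy}(1) give $\Ec_j(T_W)<\infty$ for $j\le b$. Since $u$ is integrable for $R_{a-1}$, Lemma \ref{lem:energy}(2) gives, for $1\le j\le b$,
\[
\Ec_j(R_a)\le\Ec_j(T_W)+C\,\Ec_j(R_{a-1})\le C+C\,\Ec_{j-1}(R_a).
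\]
As $\Ec_0=0$, it follows by induction that $\Ec_b(R_a)<\infty$. Applying Lemma \ref{lem:energy}(2) $a$ more times, we obtain
\[
\Ec_{a+b}(T)\le C+\Ec_{a+b-1}(R_1)\le\cdots\le C+\Ec_b(R_a)<\infty .
\]
So $T$ satisfies (K) along $V$. Moreover, for $R=R_{a-1}$, the numbers $\Psi_b(u,v_t)$ and $\Psi_b(u_t,v_t)$ have the same finite limit. Their difference is
\begin{equation}\label{eq:twoscale}
\varepsilon(t):=\int(u_t-u)\,\theta_{v_t}^b\wedge R_{a-1}\wedge\omega^{d-c+1},\qquad\text{so that}\quad\varepsilon(t)\to0.
\end{equation}

\noindent\emph{Step 2: the slices agree.} Take a chart $(z,w',w'')$ in $O$ with $W=\{w'=0\}$ and $V=\{w'=w''=0\}$. Let $\varphi(z)$ be a test form on $V$. Put
\[
u'=\log|w'|,\quad u''=\log|w''|,\quad\Omega'_t=(dd^cu'_t)^a,\quad\Omega''_t=(dd^cu''_t)^b .
\]
The forms $\Omega'_t\wedge\Omega''_t$ are the rescalings of one form in $(w',w'')$ that has compact support and integral one. By Proposition \ref{prop:flat},
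\[
\int T\wedge\Omega'_t\wedge\Omega''_t\wedge\varphi\to\langle T_V,\varphi\rangle,\qquad
\int T_W\wedge\Omega''_t\wedge\varphi\to\langle(T_W)_V,\varphi\rangle .
\]
By \eqref{eq:kernel}, the difference of the two integrals is
\begin{equation}\label{eq:difference}
\int g_a(u'-t)\,(dd^cu')^{a-1}\wedge T\wedge\Omega''_t\wedge dd^c\varphi .
\end{equation}
The integrand is supported in $\{u',u''\le t+1\}$. Put $t'=t+C_0$ with a large constant $C_0$. On this set we have $v\le t'$ and
\[
g_a(u'-t)\le(t'-u)_+\le u_{t'}-u .
\]
By \eqref{eq:compare}, we also have $(dd^cu')^{a-1}\wedge T\lesssim R_{a-1}$.

It remains to bound $\Omega''_t$. Let $w=(w',w'')$ and $\rho=e^{2v}$. The form $dd^c\rho$ is positive definite in $w$ along $V$. Its mixed coefficients are $O(|w|)$, and its coefficients in $z$ are $O(|w|^2)$. Hence $\beta\lesssim dd^c\rho+C|w|^2\omega$. On $\{v\le t'\}$ we have $dd^cv_{t'}=c_1e^{-2t'}dd^c\rho$ and $|w|\lesssim e^t$. Since $\theta_{v_{t'}}\ge\omega/2$, we get $e^{-2t}\beta\lesssim\theta_{v_{t'}}$ there. Therefore $\Omega''_t\lesssim\theta_{v_{t'}}^b$ on the support of the integrand.

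Altogether, \eqref{eq:difference} is $O(\varepsilon(t'))$, and it tends to $0$ by \eqref{eq:twoscale}.
\end{proof}

\section{Intersection of Positive Closed Currents on K\"ahler Manifolds}\label{sec:intersection}

By Proposition \ref{prop:weight}, Condition (I) and the product are symmetric in the currents.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix an integrable bracketing. We show by induction on $k$ that Condition (I) holds and that the bracketing gives $(S_1\wedge\cdots\wedge S_k)_K$. This is clear if there is only one step.

Otherwise, we may assume that the first step replaces $S_1,\ldots,S_l$ by their product $S'$, with $l<k$. Put $T=S_1\otimes\cdots\otimes S_k$ and $W=\{x_1=\cdots=x_l\}\subset X^k$. By Lemma \ref{lem:functorial}(1), $T$ satisfies (K) along $W$, and
\[
T_W=S'\otimes S_{l+1}\otimes\cdots\otimes S_k .
\]
We have $\supp S'\subset\bigcap_{i\le l}\supp S_i$, so the induction hypothesis applies to $S',S_{l+1},\ldots,S_k$. Thus $T_W$ satisfies (K) along $\Delta$, and $(T_W)_\Delta$ is the result of the bracketing. The set $\Delta\cap\supp T$ is compact. By Theorem \ref{thm:transitive}, $T$ satisfies (K) along $\Delta$ and $T_\Delta=(T_W)_\Delta$. Proposition \ref{prop:flat} gives the remaining assertions.
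\end{proof}

Let $(X,\omega_X)$ be a compact K\"ahler manifold. Let $S$ be a positive closed current, and let $\alpha_S$ be a smooth closed form in its class. Following \cite{DS10} and \cite{DNV}, $S$ has \emph{bounded superpotentials} if
\[
|\langle S-\alpha_S,\Phi\rangle|\le C\big(\|\Theta^+\|+\|\Theta^-\|\big)
\]
whenever $\Phi$ is a real smooth form and $dd^c\Phi=\Theta^+-\Theta^-$ with $\Theta^\pm$ positive and closed. Continuous superpotentials are bounded.

\begin{proof}[Proof of Corollary \ref{cor:bounded}]
Let $v\le0$ be a weight for $\Delta\subset X^2$, and let $\pi_1,\pi_2$ be the projections. Scale $\omega_X$ so that $v$ is $\omega$-psh for $\omega=\pi_1^*\omega_X+\pi_2^*\omega_X$. Let $S$ and $R$ be positive and closed, with $S\otimes R$ of dimension $e\ge n-1$. Then $\Ec_n(S\otimes R,v_t)=\langle S,\Phi_t\rangle$, where
\[
\Phi_t=(\pi_1)_*\Big(-v_t\sum_{i<n}\theta_{v_t}^i\wedge\omega^{e-i}\wedge\pi_2^*R\Big)
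\]
is a smooth positive form. We have $dd^c\Phi_t=\Theta^+-\Theta_t^-$, with
\[
\Theta^+=(\pi_1)_*(\omega^{e+1}\wedge\pi_2^*R),\qquad\Theta^-_t=(\pi_1)_*(\theta_{v_t}^n\wedge\omega^{e-n+1}\wedge\pi_2^*R).
\]
These forms are smooth, positive, closed and cohomologous, of mass $O(\|R\|)$. Also $\|\Phi_t\|_{L^1}\lesssim\|R\|$, because $\theta_{v_t}\lesssim\dist(\cdot,\Delta)^{-2}\omega$ and $|v|\dist(\cdot,\Delta)^{2-2n}$ is uniformly integrable on the fibres of $\pi_2$. So if $S$ has bounded superpotentials, then
\begin{equation}\label{eq:uniform}
\Ec_n(S\otimes R)\le C_S\|R\| .
\end{equation}
By Lemma \ref{lem:energy}(1), this proves (1).\medskip

For (2), put $T=S_1\otimes S_2$ and $S'=(S_1\wedge S_2)_K$. Let $\Phi_t$ be the form above for the pair $S',S_3$. By Proposition \ref{prop:weight},
\[
S'\le\theta_v^n\wedge T=\omega^n\wedge T+dd^c\Big(v\sum_{i<n}\theta_v^i\wedge T\wedge\omega^{n-1-i}\Big).
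\]
Test this against $\pi_2^*\Phi_t$ and drop the negative term containing $\Theta^+$. The current $(\pi_2)_*(\omega^n\wedge\pi_1^*S_1)$ is a multiple of $\omega_X^{s_1}$. Using Lemma \ref{lem:energy}(1), we get
\[
\langle S',\Phi_t\rangle\le C\langle S_2\wedge\omega_X^{s_1},\Phi_t\rangle+\Ec_n\big(S_1\otimes(S_2\wedge\Theta_t^-)\big).
\]
The first term is at most $C\,\Ec_n(S_2\otimes S_3)<\infty$. The second is bounded by \eqref{eq:uniform}, since the mass of $S_2\wedge\Theta_t^-$ does not depend on $t$. Hence $S',S_3$ satisfy Condition (I). Together with (1) and Theorem \ref{thm:main}, this proves (2).\medskip

For (3), call a current \emph{universal} if it satisfies Condition (I) with every current of suitable bidegree. By (1), (2) and induction, a nested product $S_{i_1}\wedge(S_{i_2}\wedge\cdots)$ of currents with bounded superpotentials is universal. By Theorem \ref{thm:main}, every integrable bracketing of the same currents gives this product.

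Now consider a step of any bracketing, the earlier steps being integrable. All its factors but at most one are universal. Multiplying them one at a time, starting with the exceptional one, is an integrable bracketing. So these factors satisfy Condition (I), by Theorem \ref{thm:main}.
\end{proof}

\section{Projective Spaces and Superpotentials}\label{sec:proj}

\subsection{Linear subspaces}
For linear subspaces, Theorem \ref{thm:transitive} has a converse.

\begin{lemma}\label{lem:linear}
Let $L\subsetneq W\subsetneq\P^N$ be linear subspaces. Let $J$ be a positive closed current of dimension $d\ge\operatorname{codim}L$ that satisfies {\rm (K)} along $L$. Then $J$ satisfies {\rm (K)} along $W$, and $J_W$ satisfies {\rm (K)} along $L$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:transitive} and induction on the codimension, we may assume that $W$ is a hyperplane. Choose unitary homogeneous coordinates $x=(z,w',w'')$ with $W=\{w'=0\}$, $L=\{w'=w''=0\}$ and $w''\in\C^b$. Let $\omega$ be the Fubini-Study form, and put
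\[
u=\log\frac{|w'|}{|x|},\qquad v=\log\frac{|(w',w'')|}{|x|},\qquad v''=\log\frac{|w''|}{|x|}.
\]
Let $\phi$ be a regularized maximum of $u_t$ and $v''$ that exceeds the maximum by at most $1$, and equals it where $|u_t-v''|\ge1$. Then $\phi$ is smooth and $\omega$-psh, and $|\phi-v_t|\le C$ uniformly in $t$.

On the open set $\{\phi-u_t>2\}$ we have $\phi=v''$, and so $\theta_\phi^b=(dd^c\log|w''|)^b=0$. With $R=J$ in \eqref{eq:Psi}, this gives
\[
\Psi_b(u_t,\phi)-\Ec_{b+1}(J,\phi)=\int(\phi-u_t)\,\theta_\phi^b\wedge J\wedge\omega^{d-b}\le2\|J\| .
\]
By \eqref{eq:monotone}, replacing $\phi$ by $v_t$ changes both terms on the left by bounded amounts. So $\Psi_b(u_t,v_t)$ is bounded. By Lemma \ref{lem:energy}, $u$ is integrable for $J$ and $\Ec_b(\theta_u\wedge J)<\infty$. Since $\theta_u\wedge J=J_W$, the lemma follows.
\end{proof}

Let $\P^N$ have homogeneous coordinates $[x_1:\cdots:x_k]$ with $x_i\in\C^{n+1}$. Let $p:\widetilde Y\to(\P^n)^k$ be the $\P^{k-1}$-bundle whose fibre over $([x_1],\ldots,[x_k])$ consists of the points $[\tau_1x_1:\cdots:\tau_kx_k]$. The natural map $q:\widetilde Y\to\P^N$ is an isomorphism over the set where all $x_i\ne0$. This set contains $L=\{x_1=\cdots=x_k\}$, which $p$ maps isomorphically onto $\Delta$.

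The \emph{join} of $S_1,\ldots,S_k$ is $J=q_*p^*(S_1\otimes\cdots\otimes S_k)$. By Lemma \ref{lem:functorial}(2), Condition (I) holds if and only if $J$ satisfies (K) along $L$. The product is then $J_L$.

\subsection{Comparison with superpotentials}
We recall the definitions from \cite[Sections 3.1 and 4.2]{DS09}. Let $\omega$ be the Fubini-Study form on $\P^n$, and let $\Cc_r$ be the set of positive closed $(r,r)$-currents of mass one.

Let $S\in\Cc_r$ with $r\ge1$. For smooth $Q\in\Cc_{n-r+1}$, put $\Uc_S(Q)=\langle S,U_Q\rangle$, where $U_Q$ is a smooth form with $dd^cU_Q=Q-\omega^{n-r+1}$ and $\langle U_Q,\omega^r\rangle=0$. For general $Q$, one has $\Uc_S(Q)=\limsup\Uc_S(Q')$ over smooth $Q'\to Q$.

Let $R\in\Cc_{r'}$ and $l=n-r-r'+1\ge1$. The currents $S$ and $R$ are \emph{wedgeable} if $\Uc_S(R\wedge\omega^l)>-\infty$. Their product is then given by
\begin{equation}\label{eq:spproduct}
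\langle S\wedge R,\varphi\rangle=\langle\omega^r\wedge R,\varphi\rangle+m\,\Uc_S(R\wedge\Omega^+)-m\,\Uc_S(R\wedge\Omega^-),
\end{equation}
where $dd^c\varphi=m(\Omega^+-\Omega^-)$ with $m>0$ and smooth $\Omega^\pm\in\Cc_l$. For more currents, both notions are defined by multiplying one current at a time.

\begin{proposition}\label{prop:pair}
The currents $S$ and $R$ are wedgeable if and only if they satisfy Condition {\rm (I)}. In this case $S\wedge R=(S\wedge R)_K$.
\end{proposition}

\begin{proof}
Take $k=2$ above, with coordinates $[x:y]$ and Fubini-Study form $\widetilde\omega$ on $\P^{2n+1}$. Use the weight $v=\frac12\log\frac{|x-y|^2}{2(|x|^2+|y|^2)}$ for $L$. Put
\[
\Gamma_t=-v_t\sum_{i=0}^n\theta_{v_t}^i\wedge\widetilde\omega^{n-i},\qquad G_t=p_*q^*\Gamma_t,\qquad K_t=p_*q^*\theta_{v_t}^{n+1},\qquad\Omega=p_*q^*\widetilde\omega^{n+1}.
\]
The last three are smooth forms on $(\P^n)^2$, and $dd^cG_t=\Omega-K_t$. The form $\Omega$ is invariant under $U(n+1)^2$ and cohomologous to $[\Delta]$. Hence $\Omega=\sum_i\pi_1^*\omega^i\wedge\pi_2^*\omega^{n-i}$.\medskip

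\noindent\emph{Step 1.} If two currents $S',R'$ satisfy Condition (I), then
\begin{equation}\label{eq:Kt}
K_t\wedge(S'\otimes R')\to(S'\wedge R')_K\qquad\text{as currents on }(\P^n)^2.
\end{equation}
Indeed, $\theta_{v_t}^{n+1}$ is supported in $\{v\le t+1\}$. In an affine flat chart for $L$, write $e^{2v}=|w|^2h(z,w)$ with $h$ smooth and positive. The pull-backs of $\theta_{v_t}$ by $w\mapsto e^tw$ converge locally uniformly to
\[
\widetilde\omega|_L+dd^c\chi\big(\log|w|+\tfrac12\log h(z,0)\big).
\]
The $(n+1)$-th power of this form has integral one on each fibre. So \eqref{eq:Kt} follows from Proposition \ref{prop:flat}, applied to the join.

In particular, \eqref{eq:Kt} holds when one of the currents is the constant function $1$. Thus, for $Q\in\Cc_{n-r+1}$, the smooth currents $Q_t=(\pi_1)_*(K_t\wedge\pi_2^*Q)$ and $S_t=(\pi_2)_*(K_t\wedge\pi_1^*S)$ converge to $Q$ and $S$. They are positive and closed, of mass one.\medskip

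\noindent\emph{Step 2.} Put $F_t(S,Q)=\langle S\otimes Q,G_t\rangle$. This is the energy $\Ec_{n+1}(\cdot,v_t)$ of the join of $S$ and $Q$. So it increases to a limit $F(S,Q)$, which is lower semicontinuous in $Q$.

The form $G_t$ is invariant under the diagonal action of $U(n+1)$. Hence $F_t(\omega^r,Q)$ and $F_t(S,\omega^{n-r+1})$ equal one constant $\kappa_t$, independent of $Q$ and $S$. It has a finite limit $\kappa$, since $|\Gamma_t|\lesssim|v|\dist(\cdot,L)^{-2n}$ is integrable. We claim that
\begin{equation}\label{eq:UF}
\Uc_S(Q)=\kappa-F(S,Q).
\end{equation}
We may take $U_{Q_t}=\kappa_t\omega^{n-r}-(\pi_1)_*(G_t\wedge\pi_2^*Q)$, and similarly for $S_t$. This gives
\[
\Uc_S(Q_t)=\kappa_t-F_t(S,Q)=\Uc_Q(S_t).
\]
The first equality gives $\kappa-F(S,Q)\le\Uc_S(Q)$. For smooth $Q$, Stokes' formula gives $\Uc_Q(S_t)=\langle S_t,U_Q\rangle\to\Uc_S(Q)$, so \eqref{eq:UF} holds. The semicontinuity of $F$ then gives $\Uc_S(Q)\le\kappa-F(S,Q)$ for all $Q$.\medskip

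\noindent\emph{Step 3.} Let $T=S\otimes R$ and let $J$ be the join of $S$ and $R$. Then
\[
F_t(S,R\wedge\omega^l)-\Ec_{n+1}(J,v_t)=\int_{\widetilde Y}q^*\Gamma_t\wedge\big(p^*\pi_2^*\omega^l-q^*\widetilde\omega^l\big)\wedge p^*T.
\]
Near $L$, we have $p^*\pi_2^*\omega-q^*\widetilde\omega=dd^c\log(|y|/|(x,y)|)$ with a smooth potential. So the bracket equals $dd^c\Xi$ near $L$, for a smooth form $\Xi$ on $\widetilde Y$. Away from $L$, the form $\Gamma_t$ is eventually independent of $t$. The mass of $q^*\theta_{v_t}^{n+1}\wedge p^*T$ is also independent of $t$. After integration by parts, the difference above is therefore bounded.

By \eqref{eq:UF}, $S$ and $R$ are wedgeable exactly when $\Ec_{n+1}(J)<\infty$. This is Condition (I). Finally, \eqref{eq:spproduct}, \eqref{eq:UF} and \eqref{eq:Kt} give
\[
\langle S\wedge R,\varphi\rangle=\langle\omega^r\wedge R,\varphi\rangle+\lim\langle T\wedge\pi_2^*\varphi,K_t-\Omega\rangle=\langle(S\wedge R)_K,\varphi\rangle .\qedhere
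\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
Proposition \ref{prop:pair} gives $(3)\Rightarrow(4)\Rightarrow(2)$, and Theorem \ref{thm:main} gives $(2)\Rightarrow(1)$. Together they identify the products. We prove $(1)\Rightarrow(3)$ by induction on $k$, for nonzero currents.

Suppose that the first step multiplies $S_1,\ldots,S_l$ with $l<k$. Let $W=\{x_1=\cdots=x_l\}\subset\P^N$. By Lemma \ref{lem:linear}, the join $J$ satisfies (K) along $W$, and $J_W$ satisfies (K) along $L$.

Near a point of $W$ where all $x_i\ne0$, we can write $x_i=\tau_i(1,\xi_i)$ with $\tau_l=1$, after a linear change of coordinates. Then $J$ is the pull-back of $S_1\otimes\cdots\otimes S_k$ by $(\xi,\tau)\mapsto\xi$, and
\[
W=\{\xi_1=\cdots=\xi_l,\ \tau_1=\cdots=\tau_{l-1}=1\}.
\]
By Lemma \ref{lem:functorial}(1) and (2), $S_1,\ldots,S_l$ satisfy Condition (I). If $S'$ is their product, then $J_W$ is the join of $S',S_{l+1},\ldots,S_k$ near $L$. So this shorter list satisfies Condition (I).

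By Theorem \ref{thm:transitive}, $(J_W)_L=J_L$. This current is the product of $J$ with a power of $dd^c\log|w|$, where $w$ is a system of linear equations of $L$. It has the same mass as $J$. Hence $S'\ne0$, and the induction hypothesis applies.
\end{proof}

\section{Counterexamples}\label{sec:examples}

The three parts of Theorem \ref{thm:examples} come from one construction.

\subsection{The construction}
Let $(M,\omega_M)$ be a Hermitian manifold of dimension $m$. Let $\Pi$ be a smooth positive closed $(m-1,m-1)$-form on $M$, and $h$ a real smooth function with $dd^ch\wedge\Pi\ne0$. These data will be bounded with their derivatives. The manifold $X$ will fibre over $M$ with two more coordinates $w_1,w_2$. Put
\[
H_i=\{w_i=0\},\qquad V=H_1\cap H_2\simeq M,\qquad t_i=\log|w_i|,\qquad\gamma_i=dt_i\wedge d^ct_i .
\]
In the last example $w_2$ lies in a Hermitian line bundle, and $dd^ct_2=\omega_M$ off $H_2$.\medskip

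Let $g$ be a smooth function equal to $0$ on $(-\infty,4]$ and to $1$ on $[5,\infty)$. On $\{t_1,t_2<-1\}$, put $f=g(-t_1/t_2^2)$. This function is bounded and smooth off $V$. It equals $1$ near $H_1\setminus V$ and $0$ near $H_2\setminus V$. For $j\ge0$, write $A=2^j$ and $B=4^j$, and put
\[
Q_j=\{-20B\le t_1\le-4B,\ -2A\le t_2\le-A\},\qquad\Lambda_j=B^{-2}\gamma_1+A^{-2}\gamma_2 .
\]
The form $df$ is supported in $\bigcup Q_j$, and $f$ is a fixed function of $(t_1/B,t_2/A)$. By the Cauchy-Schwarz inequality,
\[
\pm dd^c(fh)\lesssim\omega_M+\sum_j\one_{Q_j}\Lambda_j\qquad\text{off }V.
\]

We will construct smooth positive closed forms $\Omega_j$, each vanishing near $V$, with summable local masses and with
\begin{equation}\label{eq:dominate}
\Lambda_j\wedge\Pi\lesssim\Omega_j\quad\text{on }Q_j,\text{ uniformly in }j.
\end{equation}
For a large constant $C$, set
\begin{equation}\label{eq:T}
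T=dd^c(fh)\wedge\Pi+C\,\omega_M\wedge\Pi+C\sum_j\Omega_j .
\end{equation}
The first term has no part carried by $V$. Indeed, its value on a test form cut off to $\{|w|<r\}$ is $O(r^{-2}r^4)$. So $T$ is positive and closed, and $T\lesssim\omega_M\wedge\Pi+\sum\Omega_j$. We take $S_1=[H_1]$, $S_2=T$ and $S_3=[H_2]$.

By dominated convergence, the dilations of $dd^c(fh)\wedge\Pi$ in $w_1$ converge to $dd^ch\wedge\Pi$. Its dilations in $w_2$ converge to $0$.

\begin{lemma}\label{lem:scheme}
Suppose that, for $i=1,2$, the function $t_i$ is integrable near $H_i$ for $\sum\Omega_j$ and for $\sum\Omega_j|_{H_{3-i}}$. Then $(S_1\wedge S_2)\wedge S_3$ and $S_1\wedge(S_2\wedge S_3)$ are integrable. They give the different measures $(dd^ch+C\omega_M)\wedge\Pi$ and $C\omega_M\wedge\Pi$ on $V$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:functorial}(3), Condition (I) with $[H_i]$ is the integrability of $t_i$. Slices commute with the sum over $j$, by monotone convergence. So near $V$,
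\[
T_{H_1}=(dd^ch+C\omega_M)\wedge\Pi+C\sum\Omega_j|_{H_1},\qquad T_{H_2}=C\omega_M\wedge\Pi+C\sum\Omega_j|_{H_2}.
\]
We may slice again, and each $\Omega_j$ then contributes $0$.
\end{proof}

\begin{lemma}\label{lem:triple}
Let $m=2$ and $\Pi=\omega_M$. Suppose that $\Omega_j$ is supported in $\{t_1\le-B/8,\ t_2\ge-23A\}$ and that
\[
\Omega_j\wedge\omega_M\lesssim A^{-2}\gamma_2\wedge\omega_M^2+\one_{\{t_1\ge-23B\}}B^{-2}\gamma_1\wedge(\omega_M+A^{-1}\gamma_2)\wedge\omega_M .
\]
Then $S_1,S_2,S_3$ satisfy Condition {\rm (I)}, and their product is $C\omega_M^2$ on $V$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:functorial}(3), we must check (K) for $T$ along $V$. Work in a flat chart. If $w_2$ lies in a line bundle, trivializing it changes $t_2$ by a smooth function, and the assumed bound persists. On $\supp\Omega_j$ we have $|u|\lesssim A$. We also have $\alpha\lesssim|w_1/w_2|^2(\gamma_1+\gamma_2)$ and $\beta\lesssim e^{2t_1}\gamma_1+e^{2t_2}\gamma_2$. Integrating in $t_1$ and $t_2$ gives
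\begin{gather*}
\int|u|\,\Omega_j\wedge\omega_M^2\lesssim A^{-1},\qquad\int|u|\,\Omega_j\wedge\omega_M\wedge\alpha\lesssim A^2e^{46A-B/4},\\
r^{-2}\int_{|w|<r}\Omega_j\wedge\omega_M\wedge\beta\lesssim A^{-1}.
\end{gather*}
These bounds are summable in $j$, and each $\Omega_j$ vanishes near $V$. Since $T\wedge\omega_M\lesssim\sum\Omega_j\wedge\omega_M$, Proposition \ref{prop:flat}(3) holds. Near $V$, we have $T=C\omega_M^2$ on the open cone $\{t_1>t_2\}$. The tangent current is a pull-back from $V$, so it equals $C\omega_M^2$ everywhere.
\end{proof}

Fix a smooth function $\eta\ge0$, supported in $[-22,-1/4]$ and equal to $1$ on $[-21,-1/2]$.

\subsection{A ball in $\C^4$}
Let $M$ be the unit ball of $\C^2$, with $h=|z|^2$ and $\Pi=\omega_M=dd^ch$. Let $X=M\times\{t_1,t_2<-1\}$. For $t=t_i$ and $a>0$, put
\[
\Xi(t;a)=\sum_\ell\eta(y_\ell)\,dy_\ell\wedge d^cy_\ell,\qquad y_\ell=t/a+\operatorname{Re}\ell,\qquad\ell\in\{0,z_1/8,z_2/8\}.
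\]
This form is positive, and it is closed because $y_\ell$ is pluriharmonic. It is supported in $\{-23a\le t\le-a/8\}$. It is bounded by a multiple of $\omega_M+a^{-2}\gamma_i$, and is comparable to this form on $\{-20a\le t\le-a\}$.

Hence $\Omega_j=\Xi(t_1;B)\wedge\Xi(t_2;A)$ satisfies \eqref{eq:dominate} and the hypotheses of Lemma \ref{lem:triple}. It vanishes near $H_1\cup H_2$. Its mass is $O(A^{-1}B^{-1})$, and $|t_1|+|t_2|\lesssim B$ on its support. So Lemma \ref{lem:scheme} applies as well. Restricting to a ball around $0$ proves Theorem \ref{thm:examples}(1).

\subsection{A compact manifold}
Let $\omega_1,\ldots,\omega_4$ be flat area forms of integral one on four elliptic curves. On their product, put
\[
P=\omega_1+\omega_2,\qquad N=\omega_3+\omega_4,\qquad\Pi=\omega_1\wedge\omega_2\wedge\omega_3\wedge\omega_4 .
\]
We omit wedge signs between $P$ and $N$. We have $P^3=N^3=0$ and $P^2N^2=4\Pi$.

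Take a Hermitian line bundle on this product such that $\tau=\log\|\cdot\|$ satisfies $dd^c\tau=P-N$ off the zero section. Let $M$ be the quotient of the complement of the zero section by multiplication by $e$. It is a compact fivefold. The function $h=\cos2\pi\tau$ and the form $\sigma=d\tau\wedge d^c\tau$ descend to $M$, and $dd^ch\wedge\Pi\ne0$. Put $\omega_M=P+N+\sigma$.

Let $X=M\times\P^1\times\P^1$. Multiply $f$ by a cut-off function of $w$ that equals $1$ near $0$. To keep $T$ positive, add to \eqref{eq:T} the wedge product of $\Pi$ with a large K\"ahler form of $\P^1\times\P^1$. This smooth term restricts to $0$ on $V$, so Lemma \ref{lem:scheme} is unaffected.\medskip

We have $d\sigma=-(P-N)\wedge d\tau$ and $dd^c\sigma=-(P-N)^2$. Hence $PN(P+N)\wedge\sigma$ and $(P^2+PN+N^2)\wedge\sigma$ are closed. For $t=t_i$, $\gamma=\gamma_i$ and $\zeta(t)=\eta(t/a)$, we get
\[
dd^c(\zeta\,PN\wedge\sigma)=8\zeta\,\Pi+\zeta''\,PN\wedge\sigma\wedge\gamma-\zeta'\,PN(P-N)\wedge(dt\wedge d^c\tau+d\tau\wedge d^ct).
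\]
Put $\epsilon=A^{-1/2}$. Choose a smooth $\tilde\eta\ge|\eta''|$ with compact support in $(-\infty,0)$, and define the closed form
\[
\Xi(t;a)=dd^c(\zeta\,PN\wedge\sigma)+PN(P+N)\wedge(\epsilon\sigma+\epsilon^{-1}\zeta'^2\gamma)+a^{-2}\tilde\eta(t/a)(P^2+PN+N^2)\wedge\sigma\wedge\gamma .
\]
By the Cauchy-Schwarz inequality,
\[
8\zeta\,\Pi\le\Xi(t;a)\lesssim\epsilon\,\omega_M^4+\one_{\{t\asymp-a\}}\big(\omega_M^4+\epsilon^{-1}a^{-2}\gamma\wedge\omega_M^3\big).
\]
So the forms
\[
\Omega_j=\Xi(t_1;B)\wedge A^{-2}\eta(t_2/A)\gamma_2+\Xi(t_2;A)\wedge B^{-2}\eta(t_1/B)\gamma_1
\]
are smooth, positive and closed, vanish near $V$, and satisfy \eqref{eq:dominate}.

The form $a^{-2}\eta(t/a)\gamma$ has mass $O(1/a)$ in $w_i$, and $|t|\lesssim a$ on its support. Therefore the mass of $\Omega_j$, also when weighted by $|t_i|$ near $H_i$, is $O(\epsilon+\epsilon^{-1}A^{-1})=O(\epsilon)$. The weighted masses of $\Omega_j|_{H_1}$ and $\Omega_j|_{H_2}$ are $O(\epsilon)$ too. These bounds are summable, so Lemma \ref{lem:scheme} proves Theorem \ref{thm:examples}(2).

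\subsection{A K\"ahler manifold}
Let $M=\P^2$, let $\Pi=\omega_M$ be the Fubini-Study form, and let $h$ be nonconstant. Let $X$ be the open set $\{t_1,t_2<-1\}$ in $\C\times\mathcal O(-1)$, with the standard metric on $\mathcal O(-1)$. Then $X$ is K\"ahler and $V$ is compact.

Let $\xi$ be a smooth convex function with $\xi=0$ on $(-\infty,0]$, $\xi''>0$ on $(0,19)$ and $\xi'=1$ on $[19,\infty)$. Off $H_1\cup H_2$, put
\[
\Omega_j=\Big(dd^c\xi\Big(\frac{t_2}A-\frac{t_1}B-1\Big)+B^{-2}\eta(t_1/B)\gamma_1\Big)\wedge A\,dd^c\xi\Big(\frac{t_2}A+3\Big).
\]
The second factor is $\xi'\omega_M+A^{-1}\xi''\gamma_2$, and it vanishes for $t_2\le-3A$. Near $H_1\setminus V$, the first factor is $A^{-1}\omega_M$. So $\Omega_j$ extends to a smooth positive closed form on $X$, supported in $\{t_1\le-B/4,\ t_2\ge-3A\}$.

On $Q_j$, both arguments of $\xi$ lie in $[1,18]$, and this gives \eqref{eq:dominate}. We also have
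\begin{equation}\label{eq:last}
\Omega_j\lesssim\big(A^{-1}\omega_M+\one_{\{t_1\ge-23B\}}\Lambda_j\big)\wedge(\omega_M+A^{-1}\gamma_2).
\end{equation}
By Lemma \ref{lem:triple}, the triple satisfies Condition (I) and has product $C\omega_M^2$.\medskip

By \eqref{eq:last}, the dilations of $\Omega_j$ in $w_1$ have mass $O(A^{-1})$ on each compact set, uniformly in the dilation. We may therefore pass to the limit term by term in \eqref{eq:T}. By the remark after Lemma \ref{lem:functorial}, the Dinh-Sibony product of $S_1$ and $S_2$ exists. It is the current
\[
(dd^ch+C\omega_M)\wedge\omega_M+C\sum_j\omega_M\wedge dd^c\xi(t_2/A+3)\qquad\text{on }H_1 .
\]
The dilations in $w_2$ of the $j$-th term again have local mass $O(A^{-1})$, and they tend to $0$ for each $j$. So the Dinh-Sibony product of this current with $S_3$ exists. It equals $(dd^ch+C\omega_M)\wedge\omega_M$ on $V$, which is not $C\omega_M^2$. This proves Theorem \ref{thm:examples}(3).

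\end{document}
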